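\documentclass[11pt,reqno,twoside]{article}
\usepackage{amsmath,amssymb,theorem}
\theorembodyfont{\itshape}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
{\theorembodyfont{\upshape}
\newtheorem{define}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}}
\numberwithin{equation}{section}

\newcommand{\Proof}[1][]{\noindent{\itshape Proof#1: }}
\newcommand{\EndProof}{~$\Box$\bigskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{A Short Proof of the Gibbsianness of\\ Fermion Random Point Fields}
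\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $J$ be the convolution operator on $L^2(\R^d)$ given by a continuous, integrable function $j$ of positive type. Yoo proved that the fermion random point field of the operator $J(I+J)^{-1}$ is a Gibbs measure for the energy
$$
U^{(J)}(x_1,\dots,x_m)=-\log\det(j(x_i-x_k))_{1\le i,k\le m},
$$
provided that $j$ has finite range and, when $d\ge2$, that $j(0)$ is small. We give a short proof which needs neither proviso, and so we also obtain the general statement that Yoo conjectured. The local densities of the field and the Boltzmann factors are Gram determinants of the same vectors for two different inner products. The Cauchy--Schwarz inequality compares the resulting conditional weights, and the DLR equations follow by dominated convergence.
\end{abstract}
{\bf Running head}. {A short proof of Gibbsianness}

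\section{Introduction}
A fermion, or determinantal, random point field (FRPF) is a random configuration of particles whose correlation functions are the minors of a kernel $K$ \cite{M,ST1,So}. When $K=J(I+J)^{-1}$, one expects the field to be a Gibbs measure for the energy $-\log\det J$. The obstacle is that its density in a box $\De$ is given by the minors of another operator, $J_{[\De]}$. It is not enough to know that $J_{[\De]}$ approaches $J$, because the size of the relevant minors grows with the box.

On discrete spaces this obstacle was overcome by Shirai and Takahashi \cite{ST2}, and for a wider class of operators by Yoo \cite{Y2}. In the continuum we know of two proofs. Yoo \cite[Theorem 3.5]{Y1} treats kernels of finite range, with small intensity if $d\ge2$. He approximates the field weakly by finite systems and uses the absence of percolation, together with cutoff functions on the configuration space, to pass to the limit. Georgii and Yoo \cite[Theorem 3.7 and Proposition 3.9]{GY} identify the Papangelou intensity under an almost sure continuity hypothesis. They verify that hypothesis for the same kernels, again by excluding percolation through domination by a Poisson field. Later, Bufetov, Qiu and Shamov \cite{BQS} showed that the conditional measures are determinantal for every Hermitian kernel; their conditional kernels are martingale limits built from $K$.

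The purpose of this paper is to prove Yoo's theorem by an elementary argument. Write $J(x,y)=\ip{v_x}{v_y}$, where the vectors $v_x$ come from the kernel of $B=J^{1/2}$. The resolvent identity gives
\[
J_{[\De]}(x,y)=\ip{v_x}{(I+BP_{\De^c}B)^{-1}v_y},
\]
where $P_{\De^c}$ is multiplication by $1_{\De^c}$. Thus passing to a box changes the inner product and leaves the vectors alone. A ratio of Gram determinants is a product of squared distances to subspaces, and one application of the Cauchy--Schwarz inequality shows that these distances converge for \emph{every} configuration. We use no percolation, stochastic domination, weak convergence, martingale theory, or continuity in the boundary condition. Apart from their existence, the only fact we need about FRPF's is the classical formula for their local densities. Since the range and the intensity play no role, the argument also proves the conjecture stated in \cite[Subsection 3.2]{Y1}.

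Several ingredients are taken from earlier work. Reading a ratio of determinants as a squared distance, and pairing it with a dual extremal problem, is the method of \cite[Section 6]{ST2} and \cite{Y2}. There the dual problem is indexed by the empty lattice sites, which have no continuum counterpart. Conditioning inside a growing box is the approach of \cite[Theorems 3.1 and 3.6]{GY}. Kernels are built from square roots in \cite{GY,LO}, and $J_{[\De]}$ is compared with $J$ by block inversion in \cite[Lemma 4.1]{GY} and \cite[Lemma 7.1]{PL}; our Lemma \ref{lem:kernel} is a factorized form of that computation. The step that we have not found elsewhere is its use in Lemma \ref{lem:limit}.

Section \ref{sec:pre} collects the standard facts we need, and Section \ref{sec:res} describes the specification and states the results. The proofs are in Section \ref{sec:pr}. Section \ref{sec:conc} comments on the scope of the method.

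\section{Preliminaries}\label{sec:pre}
\subsection{FRPF's on Euclidean Space}
Let $\cN$ be the space of locally finite configurations in $\R^d$, multiple points being allowed. We write $\xi_\La$ for the part of $\xi$ in $\La$, $\zeta\eta$ for the superposition of $\zeta$ and $\eta$, and $|\zeta|$ for the number of particles of $\zeta$. The $\sigma$-algebra $\cF_\La$ is generated by the particle numbers in bounded Borel subsets of $\La$, and $\cF:=\cF_{\R^d}$. The notation $\La\Subset\R^d$ means that $\La$ is bounded and Borel. A function is local if it is $\cF_\La$-measurable for some $\La\Subset\R^d$. For a kernel $A$ and a finite configuration $\zeta$ we put $A(\zeta,\zeta):=(A(x,y))_{x,y\in\zeta}$. The empty determinant equals $1$.

\begin{define}
A probability measure $\mu$ on $(\cN,\cF)$ is a FRPF with kernel $K$ if, for each $m\ge1$, its $m$-th factorial moment measure has Lebesgue density $\det(K(x_i,x_k))_{1\le i,k\le m}$.
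\end{define}
Every locally trace class operator $K$ on $L^2(\R^d)$ with $0\le K\le I$ has exactly one FRPF \cite{M,ST1,So}. The kernels in Sections \ref{sec:pre}--\ref{sec:pr} have continuous versions, and we always use those.

\subsection{Local Densities}
For $\La\Subset\R^d$ let $P_\La$ be multiplication by $1_\La$, let $K_\La:=P_\La KP_\La$, and set
\[
\oint_\La d\zeta\,f(\zeta):=\sum_{m\ge0}\frac1{m!}\int_{\La^m}f(x_1,\dots,x_m)\,dx_1\cdots dx_m .
\]
The following formula is classical \cite{M,ST1,So}.

\begin{thm}\label{thm:density}
Let $\mu$ be the FRPF of a locally trace class operator $K\ge0$ with continuous kernel and $\|K\|<1$, and let $\De$ be a closed cube. Under $\mu$, the density of $\xi_\De$ with respect to $\oint_\De$ is
\begin{equation}\label{eq:density}
\sigma_\De(\eta)=\det(I-K_\De)\,\det J_{[\De]}(\eta,\eta),
\qquad J_{[\De]}:=K_\De(I-K_\De)^{-1}.
\end{equation}
\end{thm}

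\begin{rem}\label{rem:basic}
(i) Formula \eqref{eq:density} is quickly checked. For continuous $g:\De\to[0,1]$, Fredholm's series shows that $\prod_{x\in\xi_\De}(1-g(x))$ has integral $\det(I-gK_\De)$ under $\mu$, and integral $\det(I+(1-g)J_{[\De]})\det(I-K_\De)$ under $\sigma_\De$. The two agree because $(I+(1-g)J_{[\De]})(I-K_\De)=I-gK_\De$.

(ii) Let $\La\subset\De\Subset\R^d$. Suppose that a probability density $p$ with respect to $\oint_\De$ satisfies $p(\zeta\eta)=p(\eta)a(\zeta;\eta)$ for $\zeta$ in $\La$ and $\eta$ in $\De\setminus\La$, where $a\ge0$ and $0<\oint_\La d\zeta\,a(\zeta;\eta)<\infty$. Since $\oint_\De=\oint_{\De\setminus\La}\oint_\La$, the conditional density of $\zeta$ given $\eta$ is $a(\zeta;\eta)/\oint_\La d\zeta'\,a(\zeta';\eta)$.
\end{rem}

\section{Results}\label{sec:res}
\subsection{The Determinantal Energy and its Specification}
The definitions in this subsection are those of \cite[Subsection 3.1]{Y1}.

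\begin{ass}\label{ass}
The operator $J$ on $L^2(\R^d)$ has kernel $J(x,y)=j(x-y)$, where $j\in L^1(\R^d)$ and $j(x)=(2\pi)^{-d}\int e^{ix\cdot t}d\rho(t)$ for a finite positive measure $\rho\ne0$.
\end{ass}
A finite configuration $\zeta$ has energy $U^{(J)}(\zeta):=-\log\det J(\zeta,\zeta)\in\R\cup\{+\infty\}$. The range of the interaction is
\[
R:=\inf\{r>0:\ j(x)=0\text{ for }|x|\ge r\}\in(0,\infty].
\]
Given $\La\Subset\R^d$, let $\xi_{\partial\La}$ consist of the particles of $\xi_{\La^c}$ that can be reached from a point of $\La$ by finitely many steps of length less than $R$, each step landing on a particle of $\xi_{\La^c}$. For $R=\infty$ we take $\xi_{\partial\La}=\xi_{\La^c}$. The admissible boundary conditions form the set
\[
\cR_\La:=\{\xi\in\cN:\ \det J(\eta,\eta)\ne0\text{ for all finite }\eta\subset\xi_{\partial\La}\}.
\]
For $\xi\in\cR_\La$ and a configuration $\zeta$ in $\La$, put
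\begin{equation}\label{eq:H}
H^{(J)}_\La(\zeta;\xi):=\lim_{\De\uparrow\R^d}
\Big[U^{(J)}\big(\zeta(\xi_{\partial\La})_\De\big)-U^{(J)}\big((\xi_{\partial\La})_\De\big)\Big],
\end{equation}
and, for bounded measurable $f$,
\begin{equation}\label{eq:gamma}
\gamma^{(J)}_\La(f|\xi):=
\frac{\oint_\La d\zeta\,\exp[-H^{(J)}_\La(\zeta;\xi)]\,f(\zeta\xi_{\La^c})}
{\oint_\La d\zeta\,\exp[-H^{(J)}_\La(\zeta;\xi)]}.
\end{equation}
For $\xi\notin\cR_\La$ put $\gamma^{(J)}_\La(f|\xi):=0$.

\subsection{The Gibbs Property}
The first statement is \cite[Lemma 3.2 and Proposition 3.3]{Y1}. We reprove it so that nothing below depends on that paper.

\begin{prop}\label{prop:spec}
Under Assumption \ref{ass}, the limit \eqref{eq:H} exists in $\R\cup\{+\infty\}$, the denominator in \eqref{eq:gamma} lies in $[1,\infty)$, and $(\gamma^{(J)}_\La)_{\La\Subset\R^d}$ is a specification with respect to $(\cR_\La)_{\La\Subset\R^d}$ in the sense of \cite{Pr}.
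\end{prop}
Let $\mu^{(J)}$ be the FRPF of $K:=J(I+J)^{-1}$. Our main result is the following.

\begin{thm}\label{thm:main}
Under Assumption \ref{ass}, $\mu^{(J)}$ is a Gibbs measure for $(\gamma^{(J)}_\La)_{\La\Subset\R^d}$. That is, for all $\La\Subset\R^d$ and all bounded measurable $f:\cN\to\R$,
\begin{equation}\label{eq:DLR}
\int f\,d\mu^{(J)}=\int\gamma^{(J)}_\La(f|\xi)\,d\mu^{(J)}(\xi).
\end{equation}
\end{thm}
Theorem 3.5 of \cite{Y1} is the special case in which $R<\infty$ and either $d=1$ or $j(0)$ is small.

The specification $\gamma^{(J;z)}$ with activity $z>0$ is obtained by inserting $z^{|\zeta|}$ into both integrals in \eqref{eq:gamma}. The next statement extends \cite[Corollary 3.6]{Y1} to all activities.

\begin{cor}
Under Assumption \ref{ass}, $\mu^{(zJ)}$ is a Gibbs measure for $\gamma^{(J;z)}$ for every $z>0$.
\end{cor}
\Proof Replacing $J$ by $zJ$ preserves $R$ and $\cR_\La$ and multiplies $\exp[-H_\La(\zeta;\xi)]$ by $z^{|\zeta|}$. Now apply Theorem \ref{thm:main} to $zJ$.\EndProof

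\section{Proofs}\label{sec:pr}
We first express the Boltzmann factors through distances in $L^2(\R^d)$. We then do the same for the local densities and let the box grow. The superscript $(J)$ is dropped, and inner products are linear in the second argument. Both steps use the formula
\begin{equation}\label{eq:gram}
\det(\ip{u_i}{u_k})_{1\le i,k\le m}=\prod_{i=1}^m\dist\big(u_i,\spn\{u_1,\dots,u_{i-1}\}\big)^2,
\end{equation}
which holds in any inner product space by Gram--Schmidt orthogonalization.

\subsection{Proof of Proposition \ref{prop:spec}}
Since $j\in L^1$, its Fourier transform $\hat\jmath$ is bounded, and $d\rho=\hat\jmath\,dt$ by Fourier uniqueness. Hence $0\le\hat\jmath\in L^1\cap L^\infty$. Let $B:=J^{1/2}$, the bounded Fourier multiplier with symbol $\sqrt{\hat\jmath}$. Define $v_x\in L^2(\R^d)$ by $\hat v_x(t):=e^{-ix\cdot t}\sqrt{\hat\jmath(t)}$. The map $x\mapsto v_x$ is norm continuous, and Plancherel's theorem gives
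\begin{equation}\label{eq:v}
\ip{v_x}{v_y}=J(x,y),\qquad \ip{v_x}{u}=(Bu)(x)\quad(u\in L^2(\R^d)).
\end{equation}
If $A$ is bounded and self-adjoint, then $(BABu)(x)=\ip{BAv_x}{u}=\int\ip{v_x}{Av_y}u(y)\,dy$. In other words,
\begin{equation}\label{eq:BAB}
BAB\ \text{ has the continuous kernel }\ \ip{v_x}{Av_y}.
\end{equation}
In particular the positive operator $K=B(I+J)^{-1}B$ has a continuous kernel, and so is locally trace class. As $\|K\|<1$, Theorem \ref{thm:density} applies to it.

For $\eta\in\cN$ let $V(\eta)$ be the closed span of $\{v_y:y\in\eta\}$. For $x\in\R^d$ and $\zeta=(x_1,\dots,x_m)$ set
\begin{equation}\label{eq:w}
c(x;\eta):=\dist(v_x,V(\eta))^2,\qquad
w(\zeta;\eta):=\prod_{i=1}^m c(x_i;x_1\cdots x_{i-1}\eta).
\end{equation}
Clearly $0\le c\le j(0)$, and $c(x;\eta_\De)$ decreases to $c(x;\eta)$ as $\De\uparrow\R^d$. The function $c$ is measurable, since the distance can be computed over finite linear combinations with complex rational coefficients. By \eqref{eq:gram}, $w(\zeta;\eta)$ is the Gram determinant of the projections of $v_{x_1},\dots,v_{x_m}$ onto $V(\eta)^\perp$, so it does not depend on the ordering of $\zeta$.

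\medskip
\Proof[ of Proposition \ref{prop:spec}] For finite $\eta$, \eqref{eq:gram} gives $\det J(\zeta\eta,\zeta\eta)=w(\zeta;\eta)\det J(\eta,\eta)$. So for $\xi\in\cR_\La$ the limit \eqref{eq:H} exists and equals $-\log w(\zeta;\xi_{\partial\La})$. A particle $y$ of $\xi_{\La^c}$ outside $\xi_{\partial\La}$ is at distance at least $R$ from every $x\in\La\cup\xi_{\partial\La}$, so $v_y\perp v_x$ for all such $x$. Adding these particles therefore changes none of the distances in \eqref{eq:w}, and
\begin{equation}\label{eq:boltz}
\exp[-H_\La(\zeta;\xi)]=w(\zeta;\xi_{\La^c}),\qquad \xi\in\cR_\La .
\end{equation}
The denominator in \eqref{eq:gamma} thus lies between $1$, the term $\zeta=\emptyset$, and $\oint_\La d\zeta\,j(0)^{|\zeta|}=e^{j(0)\mathrm{vol}(\La)}$.

Of the axioms of a specification, only the consistency $\gamma_\De\gamma_\La=\gamma_\De$ for $\La\subset\De$ is not immediate from \eqref{eq:gamma}. Let $\xi\in\cR_\De$. For $\zeta$ in $\La$ and $\eta$ in $\De\setminus\La$, \eqref{eq:w} gives
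\[
w(\zeta\eta;\xi_{\De^c})=w(\eta;\xi_{\De^c})\,w(\zeta;\eta\xi_{\De^c}).
\]
If $w(\eta;\xi_{\De^c})>0$, the vectors indexed by $\eta\xi_{\partial\De}$ are linearly independent. Since $(\eta\xi_{\De^c})_{\partial\La}\subset\eta\xi_{\partial\De}$, we then have $\eta\xi_{\De^c}\in\cR_\La$. Consistency now follows from \eqref{eq:boltz} and Remark \ref{rem:basic}(ii).\EndProof

\subsection{Proof of Theorem \ref{thm:main}}
Let $\De_n:=[-n,n]^d$ and define
\[
T_n:=I+BP_{\De_n^c}B,\qquad \ip{u}{u'}_n:=\ip{u}{T_n^{-1}u'}.
\]
As $T_n$ is bounded and $T_n\ge I$, this is an inner product on $L^2(\R^d)$, and its norm satisfies $\|u\|_n\le\|u\|$.

\begin{lem}\label{lem:kernel}
For $x,y\in\De_n$ we have $J_{[\De_n]}(x,y)=\ip{v_x}{v_y}_n$.
\end{lem}
\Proof Write $P:=P_{\De_n}$ and $L:=PBT_n^{-1}BP$. Since $I+J=T_n+BPB$,
\[
T_n^{-1}-(I+J)^{-1}=T_n^{-1}BPB\,(I+J)^{-1}.
\]
Multiplying by $PB$ on the left and by $BP$ on the right gives $L-K_{\De_n}=LK_{\De_n}$. Hence $L=J_{[\De_n]}$, and \eqref{eq:BAB} identifies its kernel.\EndProof

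The analogues of \eqref{eq:w} for the box $\De_n$ are
\[
c_n(x;\eta):=\inf_{u\in V(\eta_{\De_n})}\|v_x-u\|_n^2,\qquad
w_n(\zeta;\eta):=\prod_{i=1}^m c_n(x_i;x_1\cdots x_{i-1}\eta).
\]

\begin{lem}\label{lem:limit}
For every $x\in\R^d$ and every $\eta\in\cN$ we have $c_n(x;\eta)\le j(0)$ and $c_n(x;\eta)\to c(x;\eta)$. Consequently $w_n(\zeta;\eta)\le j(0)^{|\zeta|}$ and $w_n(\zeta;\eta)\to w(\zeta;\eta)$ for every finite $\zeta$.
\end{lem}
\Proof From $\|\cdot\|_n\le\|\cdot\|$ we get $c_n(x;\eta)\le c(x;\eta_{\De_n})\le j(0)$, and hence $\limsup_n c_n(x;\eta)\le c(x;\eta)$.

For the lower bound let $h$ be the orthogonal projection of $v_x$ onto $V(\eta)^\perp$, so that $\|h\|^2=c(x;\eta)$. We may assume $h\neq0$. For every $u\in V(\eta)$, the Cauchy--Schwarz inequality gives
\[
\|h\|^4=|\ip{h}{v_x-u}|^2=|\ip{T_n^{1/2}h}{T_n^{-1/2}(v_x-u)}|^2\le\ip{h}{T_nh}\,\|v_x-u\|_n^2 .
\]
Therefore
\begin{equation}\label{eq:key}
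c_n(x;\eta)\ \ge\ \frac{\|h\|^4}{\ip{h}{T_nh}}
=\frac{\|h\|^4}{\|h\|^2+\int_{\De_n^c}|(Bh)(y)|^2\,dy}.
\end{equation}
The function $Bh$ is square integrable and does not depend on $n$, so the right side tends to $\|h\|^2=c(x;\eta)$.\EndProof

\Proof[ of Theorem \ref{thm:main}] By \eqref{eq:density} and Lemma \ref{lem:kernel}, $\sigma_{\De_n}(\eta)$ is a constant times the Gram determinant of $(v_y)_{y\in\eta}$ for $\ip{\cdot}{\cdot}_n$. It vanishes when these vectors are linearly dependent. As this holds for all $n$, the family $(v_y)_{y\in\xi}$ is linearly independent for $\mu$-almost every $\xi$. In particular $\mu(\cR_\La)=1$.

Let $f$ be bounded and local, and take $n$ so large that $\La\subset\De_n$ and $f$ is $\cF_{\De_n}$-measurable. By \eqref{eq:gram},
\[
\sigma_{\De_n}(\zeta\eta)=\sigma_{\De_n}(\eta)\,w_n(\zeta;\eta)
\qquad\text{for $\zeta$ in $\La$ and $\eta$ in $\De_n\setminus\La$}.
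\]
Conditioning on $\xi_{\De_n\setminus\La}$ as in Remark \ref{rem:basic}(ii), and noting that neither $w_n$ nor $f$ depends on the particles outside $\De_n$, we obtain
\begin{equation}\label{eq:finite}
\int f\,d\mu=\int d\mu(\xi)\,
\frac{\oint_\La d\zeta\,w_n(\zeta;\xi_{\La^c})\,f(\zeta\xi_{\La^c})}
{\oint_\La d\zeta\,w_n(\zeta;\xi_{\La^c})}.
\end{equation}
Let $n\to\infty$. By Lemma \ref{lem:limit} and dominated convergence, for every $\xi$ the two inner integrals converge to the same integrals with $w$ in place of $w_n$. The denominators are at least $1$. By \eqref{eq:boltz}, the quotient therefore tends to $\gamma_\La(f|\xi)$ for all $\xi\in\cR_\La$. Its modulus is at most $\sup|f|$, so dominated convergence in \eqref{eq:finite} yields \eqref{eq:DLR} for local $f$.

Both sides of \eqref{eq:DLR} are integrals of $f$ against probability measures, and the local events form an algebra that generates $\cF$. Hence \eqref{eq:DLR} holds for all bounded measurable $f$.\EndProof

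\section{Concluding remarks}\label{sec:conc}
We close with two comments on the hypotheses.

First, translation invariance and continuity served only to produce the vectors $v_x$ and to fix versions of the kernels. Consider the setting of \cite{GY}, where $K\ge0$ is any locally trace class operator with $\|K\|<1$ on $L^2(E,\lambda)$, and $(\De_n)$ is a sequence of relatively compact sets exhausting $E$. Then $J=K(I-K)^{-1}$ is bounded and each $P_{\De_n}B$ is Hilbert--Schmidt. So there is a measurable family $(v_x)$ with $(Bu)(x)=\ip{v_x}{u}$ almost everywhere and $\int_\La\|v_x\|^2d\lambda=\Tr(P_\La JP_\La)<\infty$ for relatively compact $\La$. The kernels $\ip{v_x}{v_y}$ and $\ip{v_x}{v_y}_n$ obey the local trace formula by which versions are chosen in \cite{GY}. With these versions the proofs of Lemmas \ref{lem:kernel} and \ref{lem:limit} are unchanged, the bound $j(0)$ being replaced by $\|v_x\|^2$. By \cite[Theorem 3.6]{GY}, the compound Papangelou intensity $\hat c$ equals $\lim_n w_n$ almost everywhere, while their candidate $\hat c_*$ equals $w$ almost everywhere. Thus $\hat c=\hat c_*$ almost everywhere, which answers the question raised before Theorem 3.7 of that paper.

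Second, we do use the boundedness of $J$, both to define $T_n$ and to know that the integral in \eqref{eq:key} tends to zero. The argument says nothing about projection kernels such as the sine kernel, for which $J$ does not exist.

\end{document}
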